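\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{corol}{Corollary}
\theoremstyle{definition}
\newtheorem*{remarks}{Remarks}

\def\RR{\mathbb{R}}
\def\CC{\mathbb{C}}
\def\ZZ{\mathbb{Z}}
\def\eps{\varepsilon}
\def\LL{\mathcal{L}}
\def\NN{\mathcal{N}}
\def\un{\mathbf{1}}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}
\def\dist{\operatorname{dist}}

\title{Singular Potentials For The Schr\"odinger Operator Below The Chanillo--Sawyer Exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove resolvent, local smoothing and Strichartz estimates for $-\Delta+V$ on $\RR^d$, $d\geq4$, with $V$ in Morrey--Campanato classes of exponent $p$ below the classical bound $(d-1)/2$. In particular, small inverse-square singularities are admissible along any closed set of Assouad dimension less than $(d-1)/2$, where the classical theory requires dimension less than $1$. For $p<d/4$ we construct a nonnegative potential for which all these estimates fail.
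\end{abstract}
\maketitle

\section{Introduction}

Let $V$ be a real potential on $\RR^d$, $P=-\Delta+V$, and $U(t)=e^{-itP}U_0$. We are interested in three estimates, where $\chi\in C_0^\infty(\RR^d)$ and $T$ is finite or infinite:
\begin{gather}
\label{smooth}
\|\chi U\|_{L^2(]0,T[,H^{1/2})}\leq C\|U_0\|_{L^2},\\
\label{stri}
\|U\|_{L^a(]0,T[,L^q)}\leq C\|U_0\|_{L^2},\qquad a>2,\quad \frac2a+\frac dq=\frac d2,\\
\label{nontrap}
\|\chi(P-z)^{-1}\chi\|_{L^2\to L^2}\leq C|z|^{-1/2},\qquad z\notin\RR,\quad |z|\geq C.
\end{gather}
Duyckaerts \cite{D1} asked how singular $V$ may be. He showed that a single pole of size $|\log|x||^2/|x|^2$ can destroy all three, whereas finitely many inverse-square poles are allowed under a positivity condition \cite{BPST,D2}. This identifies the critical order of a singularity. The other half of the question is how large the singular set may be. Both are measured by the norms of the Morrey--Campanato spaces $\LL^{\alpha,p}$:
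$$\|W\|_{\alpha,p}=\sup_{x\in\RR^d,\ r>0}r^{\alpha}\Big(r^{-d}\int_{B(x,r)}|W|^p\Big)^{1/p},\qquad 0<\alpha\leq d/p.$$
These spaces grow as $p$ decreases, and $\alpha=2$ is the scale-invariant case. For instance, if $\Sigma$ is a subspace of dimension $s$, then $\dist(x,\Sigma)^{-2}\in\LL^{2,p}$ when $2p<d-s$.

Write $R_0(z)=(-\Delta-z)^{-1}$. The perturbative approach to (\ref{smooth})--(\ref{nontrap}) rests on the bound
\begin{equation}
\label{main}
\sup_{z\in\CC\setminus[0,\infty[}\|W^{1/2}R_0(z)W^{1/2}\|_{L^2\to L^2}<\infty
\end{equation}
for some weight $W\geq|V|$. The following is known for $d\geq3$.
\begin{itemize}
\item On the negative axis, the bound holds for $W\in\LL^{2,p}$ and any $p>1$, by the Fefferman--Phong inequality \cite{F}:
\begin{equation}
\label{FP}
\int W|u|^2\leq C\|W\|_{2,p}\int|\nabla u|^2.
\end{equation}
\item The full estimate (\ref{main}) holds for $W\in\LL^{2,p}$, $p>(d-1)/2$, by Chanillo and Sawyer \cite{CS} and Chiarenza and Ruiz \cite{CR}. Ruiz and Vega \cite{RV} obtained local smoothing for small potentials in this class.
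\item Erdo\u gan, Goldberg and Green \cite{EGG}, using \cite{DZ}, treat compactly supported measures of dimension greater than $d-1-\frac1{d-1}$. This corresponds to $p=1$ and $\alpha<1+\frac1{d-1}$.
\end{itemize}
Later work on critical potentials, such as \cite{BM}, keeps the condition $p>(d-1)/2$, and we know of no improvement of it for $\alpha$ equal or close to $2$. It confines inverse-square singularities to sets of dimension less than $1$. We show that it is not the true threshold in any dimension $d\geq4$.

Set
\begin{equation}
\label{pd}
p_d=\min_{m=2,\dots,d}\ \max\Big\{\frac m2,\ \frac{d+1}4+\frac{(d-1)(d-3)}{4(d+2m-3)}\Big\}.
\end{equation}
Thus $p_4=7/5$, $p_5=7/4$, $p_6=23/11$. Taking $m=d-2$ gives $p_d\leq(d-2)/2$ for $d\geq7$. The two entries in (\ref{pd}) agree at $m=1+\sqrt{(d-1)(d-2)/2}$, so that
$$p_d<\frac d{\sqrt8}+\frac12 .$$
We call a weight \emph{thick} if it is of the form $W=\sup_i r_i^{-2}\un_{B(x_i,r_i)}$ for some family of open balls.

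\begin{theo}
\label{th1}
Let $d\geq4$ and $W\geq0$. Then (\ref{main}) holds in each of the following cases:
\begin{itemize}
\item[(A)] $W\in\LL^{2,p}$ and $p>\max\{p_d,(d-2)/2\}$. The supremum in (\ref{main}) is then at most $C\|W\|_{2,p}$.
\item[(B)] $W\in\LL^{\alpha,p}$ has compact support, $\alpha<2$ and $p>p_d$. The norm in (\ref{main}) is then $O(|z|^{-\gamma})$ as $|z|\to\infty$, for some $\gamma>0$.
\item[(C)] $W\in\LL^{2,p}$ is thick and $p>(d+1)/4$.
\end{itemize}
\end{theo}

\begin{corol}
\label{cor1}
Let $W$ be as in Theorem \ref{th1}. There is $\eps>0$ such that (\ref{smooth}), (\ref{stri}) and (\ref{nontrap}) hold, with $T=\infty$, for every real $V$ with $|V|\leq\eps W$. In case (B) they hold for every real $V$ with $|V|\leq W$ and every finite $T$, with no smallness assumption.
\end{corol}

The exponent $(d+1)/4$ cannot be lowered by more than $1/4$.

\begin{theo}
\label{th2}
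Let $d\geq5$ and $1<p<d/4$. There are $\alpha<2$ and a thick, compactly supported $W\in\LL^{2,p}$ with the following property. For every $\eps>0$ there exist:
\begin{itemize}
\item a potential $V\in\LL^{\alpha,p}\cap C^\infty(\RR^d\setminus\{0\})$ with $0\leq V\leq\eps W$;
\item real numbers $\lambda_j\to+\infty$;
\item functions $u_j\in C_0^\infty(\RR^d\setminus\{0\})$ whose supports shrink to $0$;
\end{itemize}
such that $\|u_j\|_{L^2}=1$ and $\|(P-\lambda_j^2)u_j\|_{L^2}=O(\lambda_j^{-\infty})$.
\end{theo}

\begin{corol}
\label{cor2}
Let $V$ be given by Theorem \ref{th2} and $\chi(0)\neq0$. Then (\ref{nontrap}) fails. Moreover, for all $T>0$, $q>2$ and $\sigma>0$, neither $\|\chi U\|_{L^1(]0,T[,L^q)}$ nor $\|\chi U\|_{L^1(]0,T[,H^\sigma)}$ is bounded by $C\|U_0\|_{L^2}$.
\end{corol}

\begin{remarks}\leavevmode
\begin{itemize}
\item Let $\Sigma$ be a closed set such that, for $\rho\leq r$, each $\Sigma\cap B(x,r)$ is covered by $C(r/\rho)^{s}$ balls of radius $\rho$. Using the balls $B(x,\frac12\dist(x,\Sigma))$, one sees that $\dist(x,\Sigma)^{-2}$ is comparable to a thick weight. It belongs to $\LL^{2,p}$ for $2p<d-s$. Hence (\ref{smooth})--(\ref{nontrap}) hold whenever
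$$|V(x)|\leq\eps\dist(x,\Sigma)^{-2},\qquad s<\frac{d-1}2 .$$
\item We do not determine the optimal exponents. By Theorems \ref{th1} and \ref{th2}, for $d\geq5$ the threshold lies in $[d/4,(d+1)/4]$ for thick weights, in $[d/4,p_d]$ for case (B), and in $[d/4,\max\{p_d,(d-2)/2\}]$ for case (A). In terms of the dimension $d-2p$, the first gap is the one between $(d-1)/2$ and $d/2$ in Mattila's approach to Falconer's distance problem \cite{M}.
\item The exponent $(d-2)/2$ also appears in Wolff's unique continuation theorem \cite{W}, which concerns a different estimate.
\item The potential of Theorem \ref{th2} is of subcritical order, so the obstruction is not that of \cite{D1}. It is a sequence of small crystals tuned to a highly degenerate eigenvalue of the torus. Lattice counterexamples to weighted estimates for the free equation go back to \cite{BBCRV}; see also \cite{LR}. What Theorem \ref{th2} adds is a potential for which the perturbed equation has quasi-modes.
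\item The proof of Theorem \ref{th1} uses the decay argument of Mattila \cite{M}, the broad--narrow method \cite{BG,G}, and the Whitney decomposition of \cite{TVV}. For fractal weights these last two were used by Du and Zhang \cite{DZ} and Erdo\u gan \cite{E}; see also \cite{Ki}. The final summation follows the pattern of Keel and Tao \cite{KT}. The two main points are these. The Morrey norm of order $2$ is preserved by parabolic rescaling. And the loss $R^\eps$ of restriction theory can be replaced by a loss that depends only on the distance to the Knapp scale.
\end{itemize}
\end{remarks}

In all the statements above, (\ref{main}) or (\ref{FP}) shows that $V$ is form bounded with relative bound less than $1$. We define $P$ as the form sum, with form domain $H^1$.

The corollaries are proved in section \ref{s2}, Theorem \ref{th1} in section \ref{s3} and Theorem \ref{th2} in section \ref{s4}. Norms without a subscript are $L^2$ norms or $L^2$ operator norms, and $\langle x\rangle=(1+|x|^2)^{1/2}$.

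\section{Proof of the corollaries.}
\label{s2}

We begin with Corollary \ref{cor1}. Let $w=|V|^{1/2}$. By Theorem \ref{th1}, $\|wR_0(z)w\|$ is bounded, and
\begin{equation}
\label{half}
\|wR_0(z)w\|\leq\tfrac12\quad\text{for }|z|>\gamma_0 ,
\end{equation}
where $\gamma_0=0$ if $V$ is small, and $\gamma_0<\infty$ in case (B). We claim that for $z\notin\RR$
\begin{equation}
\label{mixed}
\|\chi R_0(z)wg\|_{H^{1/2}}\leq C\|g\|,\qquad
\|\chi R_0(z)wg\|\leq C|z|^{-1/4}\|g\|\quad(|z|\geq1).
\end{equation}
We may assume $\im z>0$ and $F=wg\in L^2$. Put $u=R_0(z)F$ and $\lambda=|z|^{1/2}$.

Letting $z\to0^-$ in (\ref{main}) gives $\|F\|_{\dot H^{-1}}\leq C\|g\|$. On a set of frequencies where $||\xi|^2-z|\geq c(|\xi|^2+|z|)$, the corresponding part $u_0$ of $u$ therefore satisfies $\|\nabla u_0\|+\lambda\|u_0\|\leq C\|g\|$. With Sobolev's inequality this proves (\ref{mixed}) for $u_0$.

After a partition of unity and a rotation, it remains to treat $m(D/\lambda)u$ when $\arg z$ is small and $m\in C_0^\infty$ is supported in $\{|\xi'|\leq1-c\}$. Here $\xi=(\xi',\xi_d)$. Let $k=(z-|\xi'|^2)^{1/2}$, with $\re k,\im k>0$, and let a tilde denote the Fourier transform in $x'$. Fix $y\in\RR$ and let $F_1=F\un_{x_d<y}$, $v=R_0(z)F_1$. For $x_d\geq y$ we have $\tilde v(\xi',x_d)=e^{ik(x_d-y)}\tilde v(\xi',y)$. As $\im z=2\re k\,\im k$,
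$$\int\re k\,|\tilde v(\xi',y)|^2d\xi'\leq C\im z\,\|v\|^2=C\im\langle R_0(z)F_1,F_1\rangle\leq C\|g\|^2.$$
The same holds for $F\un_{x_d>y}$. Since $\re k\geq c\lambda$ for $|\xi'|\leq(1-c)\lambda$, we obtain
$$\|\partial^\beta m(D/\lambda)u\|_{L^\infty_{x_d}L^2_{x'}}\leq C\lambda^{|\beta|-1/2}\|g\|.$$
For $\lambda\geq1$ this gives (\ref{mixed}). For $\lambda\leq1$, Bernstein's inequality in $x'$ bounds $m(D/\lambda)u$ in $W^{1,\infty}$ by $C\lambda^{(d-2)/2}\|g\|$. The claim follows.

Now let $u=(P-z)^{-1}U_0$, with $z\notin\RR$ and $|z|>\gamma_0$. Then $u\in H^1$ and $u=R_0(z)U_0-R_0(z)Vu$. By (\ref{half}),
\begin{equation}
\label{wu}
\|wu\|\leq2\|wR_0(z)U_0\|.
\end{equation}
Taking $U_0=\chi g$, and using (\ref{mixed}), its adjoint and the free case of (\ref{nontrap}), we get (\ref{nontrap}).

By Kato's theorem \cite{Ka}, the bound on $wR_0(z)w$ implies $\|we^{it\Delta}U_0\|_{L^2(\RR^{1+d})}\leq C\|U_0\|$. On the line $\im z=\eta>\gamma_0$, $u$ is the Fourier transform of $ie^{-\eta t}\un_{t>0}U(t)$. Plancherel's theorem, (\ref{wu}), (\ref{mixed}) and the free smoothing estimate \cite{KY} give
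$$\|e^{-\eta t}wU\|_{L^2(]0,\infty[,L^2)}+\|e^{-\eta t}\chi U\|_{L^2(]0,\infty[,H^{1/2})}\leq C\|U_0\|,$$
with $C$ independent of $\eta$. This proves (\ref{smooth}); when $\gamma_0=0$ we let $\eta\to0$.

For (\ref{stri}) we argue as in \cite{RS}. By the free Strichartz estimate and the dual of Kato's bound, $G\mapsto\int_0^Te^{i(t-t')\Delta}wG(t')dt'$ maps $L^2L^2$ to $L^aL^q$. As $a>2$, the Christ--Kiselev lemma \cite{CK} allows us to restrict the integral to $t'<t$. Duhamel's formula with $wG=VU$ concludes the proof.

We turn to Corollary \ref{cor2}. Applying (\ref{nontrap}) to $\chi^{-1}(P-z)u_j$, with $z\to\lambda_j^2$, would give $1\leq C\|(P-\lambda_j^2)u_j\|$ for large $j$, which is false. Next, by Duhamel's formula, $\|e^{-itP}u_j-e^{-it\lambda_j^2}u_j\|\to0$ uniformly for $0\leq t\leq T<\infty$. If $S_j$ is the support of $u_j$, H\"older's inequality gives
$$\|\chi e^{-itP}u_j\|_{L^q}\geq c|S_j|^{\frac1q-\frac12}\longrightarrow\infty .$$
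The statement for $H^\sigma$ follows by Sobolev's inequality.

\section{Proof of Theorem \ref{th1}.}
\label{s3}

Lowering $p$ if necessary, we assume $(d+1)/4<p\leq(d-1)/2$. We set
$$s=d-2p\geq1,\qquad \nu=\frac{d-1}2-s=2p-\frac{d+1}2>0 .$$
Note that $\|\un_X\|_{2,p}\leq A$ means $|X\cap B(x,r)|\leq A^pr^s$ for all $x$ and $r$.

Let $R_1=100d$. For $R\geq R_1$, a \emph{kernel of scale $R$} is a function
$$k(x)=e^{it|x|}a(x),\qquad \tfrac12\leq|t|\leq2,\qquad|\partial^\beta a|\leq C_\beta R^{-\frac{d-1}2-|\beta|},$$
with $a$ radial and supported in $R\leq|x|\leq4R$. We use the same letter for the convolution operator. Integration by parts, together with the asymptotics of Bessel functions, gives $\|k\|\leq CR$. For $t=1$ it gives more precisely
\begin{equation}
\label{khat}
|\hat k(\xi)|\leq CR\langle R(|\xi|-1)\rangle^{-2}\un_{\frac12\leq|\xi|\leq2}+C\langle\xi\rangle^{-2d}.
\end{equation}

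Define
$$T_0(W)=\|W^{1/2}(1-\Delta)^{-1/2}\|^2,\qquad T_R(W)=\sup\int_BW(x)\Big|\int_{|\xi|=t}e^{ix\cdot\xi}f\,d\sigma\Big|^2dx .$$
The supremum is over balls $B$ of radius $R$, over $\frac12\leq t\leq2$, and over $f$ of norm $1$ in $L^2(d\sigma)$. Both quantities are subadditive in $W$. By (\ref{FP}) and Plancherel's theorem,
\begin{equation}
\label{triv}
T_0(W)\leq C\min\{\|W\|_{L^\infty},\|W\|_{2,p}\},\qquad T_R(W)\leq CR\|W\|_{L^\infty}.
\end{equation}

The change $W\mapsto\lambda^{-2}W(\cdot/\lambda)$ preserves $\|W\|_{2,p}$ and thickness. It reduces (\ref{main}) to two situations. If $|z|=1$ and $\re z\leq0$, the norm in (\ref{main}) is at most $CT_0(W)$. Otherwise, up to conjugation, $z=(1+i\mu)^2$ with $0<\mu<1$. The expression of $R_0(z)$ by Hankel functions then gives
\begin{equation}
\label{dyadic}
R_0(z)=K_0+\sum_{R\in2^{\mathbb N}R_1}K_R,
\end{equation}
where $K_R$ is a kernel of scale $R$ with $t=1$, uniformly in $\mu$, and $|K_0(x)|\leq C|x|^{2-d}\un_{|x|\leq4R_1}$. Thus $K_0$ is dominated by the kernel of $(1-\Delta)^{-1}$, and $\|W^{1/2}K_0W^{1/2}\|\leq CT_0(W)$.

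We shall bound $K_R$ in two ways. The first one uses restriction estimates.

\begin{lem}
\label{factor}
$\|W^{1/2}K_RW'^{1/2}\|\leq C\,T_R(W)^{1/2}\,T_R(W')^{1/2}$.
\end{lem}
\begin{proof}
Since $K_R$ is supported in $|x|\leq4R$, we may assume that $W$ and $W'$ are supported in balls of radius $R$. By Cauchy--Schwarz it suffices to show that $\int|\hat K_R||\hat F|^2\leq CT_R(W)\|f\|^2$ for $F=W^{1/2}f$. For the first term of (\ref{khat}) this follows from duality and polar coordinates. By Schur's test, the second term contributes at most $C\|f\|^2\sup_y\int_{B(y,1)}W$. Testing the definition of $T_R(W)$ with $e^{-iy\cdot\xi}$ shows that this supremum is at most $CT_R(W)$.
\end{proof}

The second one uses dispersion. We say that a set is \emph{$(\rho,M)$-sparse} if, for every $r\geq\rho$, each ball of radius $r$ meets at most $M(r/\rho)^s$ of the cubes of the grid of side $\rho$ that intersect the set.

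\begin{lem}
\label{disp}
Let $k$ be a kernel of scale $R$ and $0<\rho,\rho'\leq R^{1/2}$. If $X$ is $(\rho,M)$-sparse and $X'$ is $(\rho',M')$-sparse, then
$$\|\un_X\,k\,\un_{X'}\|\leq C(MM')^{1/2}\rho\rho'\Big(\frac{\rho\rho'}R\Big)^{\nu}.$$
\end{lem}
\begin{proof}
Let $F=\sum F_Q$ and $F'=\sum F'_{Q'}$ be supported in $X$ and $X'$, decomposed along the two grids. Only pairs of cubes whose centers $c,c'$ satisfy $R/2\leq|c-c'|\leq5R$ interact. For such a pair put $\omega=\omega_{QQ'}=t(c-c')/|c-c'|$. With $x=c+\rho y$ and $x'=c'+\rho'y'$,
$$k(x-x')=R^{-\frac{d-1}2}e^{i\omega\cdot(x-x')}b_{QQ'}(y,y').$$
Since $\rho^2,\rho'^2\leq R$, all derivatives of $b_{QQ'}$ are bounded on $[-1,1]^{2d}$. Expanding a cutoff of $b_{QQ'}$ in a Fourier series, we find
$$|\langle kF',F\rangle|\leq CR^{-\frac{d-1}2}\sup_{n,n'\in\pi\ZZ^d}\sum_{Q,Q'}\big|\hat F_Q(\omega_{QQ'}+n/\rho)\big|\,\big|\hat F'_{Q'}(\omega_{QQ'}+n'/\rho')\big| .$$

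Fix $Q$ and count the $Q'$ for which $\omega_{QQ'}$ lies in a given ball of radius $1/\rho$. If $\rho\geq1$, their centers lie in a tube of length $CR$ and radius $CR/\rho$. This tube is covered by $C\rho$ balls of radius $R/\rho\geq\rho'$, so there are at most
$$N'=CM'\rho\,(R/\rho\rho')^s$$
of them. If $\rho<1$ there are at most $CM'(R/\rho')^s\leq N'$, because $s\geq1$. As $F_Q$ is supported in a cube of side $\rho$, the large sieve inequality gives
$$\sum_{Q'}|\hat F_Q(\omega_{QQ'}+n/\rho)|^2\leq CN'\rho^d\|F_Q\|^2 .$$
The symmetric estimate holds for $F'$. By Cauchy--Schwarz, the norm is at most $CR^{-(d-1)/2}(MM')^{1/2}(\rho\rho')^{(d+1)/2}(R/\rho\rho')^s$, which is the stated bound.
\end{proof}

To estimate $T_R$ we work with graphs. Let $\mathcal S$ be the set of smooth real functions $h$ on $B(0,2)\subset\RR^{d-1}$ such that
$$h(0)=0,\quad\nabla h(0)=0,\quad D^2h(0)=I,\quad|\partial^\beta h|\leq\eps_0\ \text{ for }3\leq|\beta|\leq N_0 .$$
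Here $\eps_0$ is small and $N_0$ is large, depending on $d$, $p$ and the exponent $\eps$ below. All constants will be uniform in $h\in\mathcal S$. Fix $\phi\in C_0^\infty(B(0,1))$ with $0\leq\phi\leq1$ and $\phi=1$ on $B(0,\frac12)$. Set
$$Ef(x)=E_hf(x)=\int e^{i(x'\cdot\xi+x_dh(\xi))}\phi(\xi)f(\xi)\,d\xi,\qquad\NN_h(w)=\|w^{1/2}E_h\|^2 .$$
The quantity $\NN_h(w)$ is monotone, subadditive and translation invariant in $w\geq0$. A sphere is a finite union of caps, each of which is an affine image of such a graph. So bounds on $\NN_h(w)$, for $w$ supported in the slab $\Pi_R=\{|x_d|\leq R\}$, give the same bounds on $T_R$.

The kernel of $EE^*$ is $O(\langle x-y\rangle^{-(d-1)/2})$. Plancherel's theorem and Schur's test give
\begin{gather}
\label{N1}
\NN_h(w)\leq CR\|w\|_{L^\infty}\quad\text{if }w\text{ is supported in }\Pi_R,\\
\label{N2}
\NN_h(w)\leq C\sup_x\int\langle x-y\rangle^{-\frac{d-1}2}w(y)\,dy,\\
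\label{N3}
\NN_h(w)\leq C\sup_Q\NN_h(w\un_Q)+C\sup_x\int_{|x-y|\geq L}\langle x-y\rangle^{-\frac{d-1}2}w(y)\,dy ,
\end{gather}
where $Q$ ranges over cubes of side $L$. To get (\ref{N3}), cut $w^{1/2}EE^*w^{1/2}$ into blocks along a grid of side $L$, and apply Schur's test to the blocks that correspond to non-adjacent cubes.

We recall parabolic rescaling. Let $\theta$ be small, $|\xi_0|\leq1$, and let $\phi f$ be supported in $B(\xi_0,\theta/8)$. Substitute $\xi=\xi_0+\theta G\eta$, with $G=D^2h(\xi_0)^{-1/2}$. We obtain $\tilde h\in\mathcal S$ and $g$ supported in $B(0,\frac14)$, with $\|g\|\leq\|f\|$, such that
\begin{equation}
\label{resc}
\int|E_hf|^2w=\int|E_{\tilde h}g|^2\tilde w,\qquad\tilde w=\theta^{-2}w\circ\Lambda^{-1},
\end{equation}
where $\Lambda x=\big(\theta G(x'+x_d\nabla h(\xi_0)),\theta^2x_d\big)$. The same identity holds for $|E_hf_1E_hf_2|$. The preimage under $\Lambda$ of a ball of radius $r$ is covered by $C/\theta$ balls of radius $r/\theta$, and $\det\Lambda\leq C\theta^{d+1}$. Hence
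\begin{equation}
\label{inv}
\sup_y\,r^{-s}\int_{B(y,r)}\tilde w^p\leq C\sup_x\,(r/\theta)^{-s}\int_{B(x,r/\theta)}w^p .
\end{equation}
In particular $\|\tilde w\|_{2,p}\leq C\|w\|_{2,p}$. We put $C_0=32\sqrt d$, and rescale cubes of side $\ell$ with $\theta=C_0\ell$.

We use three results from restriction theory. Let $K$ be large and $2\leq m\leq d$. Cut $\RR^{d-1}$ into cubes $\tau$ of side $1/K$ and write $f_\tau=f\un_\tau$. Cut $\RR^d$ into cubes $B$ of side $K^2$. We say that $\tau$ is \emph{close} to a subspace $H$ if the normal to the graph of $h$ at some point above $\tau$ makes an angle at most $C/K$ with $H$.

\begin{itemize}
\item \emph{The broad estimate} (Guth \cite{G} for the paraboloid; Guth, Hickman and Iliopoulou \cite[Theorem 1.9]{GHI} in general). Let $q_m=\frac{2(d+m)}{d+m-2}$ and $\eps>0$. There are $J$ and $b$, independent of $K$, with the following property. Given $f$ and a cube $Q$ of side $L\geq K^2$, one can attach $J$ subspaces of dimension $m-1$ to each $B$ meeting $Q$ so that
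\begin{equation}
\label{broad}
\Big(\sum_B\max_\tau\|Ef_\tau\|_{L^{q_m}(B)}^{q_m}\Big)^{2/q_m}\leq CK^bL^\eps\|f\|^2,
\end{equation}
the maximum being over the $\tau$ that are close to none of the subspaces attached to $B$.

\item \emph{Decoupling} (Bourgain and Demeter \cite{BD}). Let $2\leq q\leq\frac{2m}{m-2}$, $q<\infty$. For any family of cubes $\tau$ close to one subspace $H$ of dimension $m-1$,
\begin{equation}
\label{narrow}
\Big\|\sum_\tau Ef_\tau\Big\|_{L^q(B)}^2\leq C_\eps K^\eps\sum_{n\in\ZZ^d}\langle n\rangle^{-2d}\sum_\tau\|Ef_\tau\|^2_{L^q(B+K^2n)} .
\end{equation}
This is the theorem of \cite{BD} applied on each translate of $H$, as in \cite[Section 9]{G}. Indeed these caps project into the $CK^{-2}$-neighbourhood of an elliptic hypersurface of $H$. For $m=2$ there are boundedly many caps.

\item \emph{The bilinear estimate} (Tao \cite[Theorem 1.1 and Section 9]{T}). If $q>\frac{d+2}d$ and the supports of $g_1,g_2$ are at distance at least $c>0$, then
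\begin{equation}
\label{tao}
\|Eg_1Eg_2\|_{L^q(\RR^d)}\leq C\|g_1\|\|g_2\|.
\end{equation}
\end{itemize}

\begin{lem}
\label{loss}
Let $p>p_d$, $\eps>0$ and $R\geq1$. If $w$ is supported in $\Pi_R$, then $\NN_h(w)\leq C_\eps R^\eps\|w\|_{2,p}$. Consequently $T_R(W)\leq C_\eps R^\eps\|W\|_{2,p}$.
\end{lem}
\begin{proof}
Choose $m$ realizing the minimum in (\ref{pd}), and put $\sigma=(p-1)/\nu$. We have
$$p+\sigma s=1+\frac{d-1}2\,\sigma,\qquad\sigma=\frac12+\frac{d-3}{4\nu}.$$
So $p>p_d$ implies
\begin{equation}
\label{cond}
p\geq\frac m2,\qquad p+\sigma s\leq\frac{d+m}2 .
\end{equation}
By the first inequality, $q=2p/(p-1)$ is admissible in (\ref{narrow}).

Fix $0<\eps<1$ and let $b_1=b+6d$. Let $R_*$ be large and $K=R_*^\delta$, with $\delta=\eps/b_1$. For $R\leq R_*$, let $\mathcal C(R)$ be the supremum of $\NN_h(w)$ over $h\in\mathcal S$ and over $w\geq0$ supported in $\Pi_R$ such that
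\begin{equation}
\label{class}
\int_{B(x,r)}w^p\leq r^s\quad\text{for all }x\text{ and all }r\geq K .
\end{equation}
Since $w\leq w^p$ where $w\geq1$, (\ref{N2}) gives $\NN_h(w\un_{w\geq1})\leq CK^d$. With (\ref{N1}), this shows that $\mathcal C(R)\leq CK^d$ for $R\leq K^2$. We shall prove that for $K^2\leq R\leq R_*$
\begin{equation}
\label{rec}
\mathcal C(R)\leq C\log R_*\,\big(K^{b_1}R_*^{\sigma\eps}+K^\eps\,\mathcal C(R/K)\big).
\end{equation}
Iterating at most $1/\delta$ times gives $\mathcal C(R_*)\leq C(\log R_*)^{1+1/\delta}R_*^{(\sigma+2)\eps}$. As $\eps$ is arbitrary, this proves the lemma.

\emph{Localization.} By (\ref{N1}), the part of $w$ where $w\leq1/R$ contributes $O(1)$. What remains of $w$ is bounded by $\sum A^{-1}\un_{X_A}$, where $A$ is dyadic, $1\leq A\leq R$, and $X_A=\{\frac1{2A}<w\leq\frac1A\}$. Fix $A$ and take $L=K^2A^\sigma$. We have $|X_A\cap B(x,r)|\leq(2A)^pr^s$ for $r\geq K$. So for the weight $A^{-1}\un_{X_A}$, the last term in (\ref{N3}) is at most $CA^{p-1}L^{-\nu}\leq C$.

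It thus suffices to bound $A^{-1}\int_Y|Ef|^2$ by the bracket in (\ref{rec}), where $\|f\|=1$, $Y=X_A\cap Q$, and $Q$ is a cube of side $L$. By (\ref{cond}),
\begin{equation}
\label{Y}
|Y|\leq CA^pL^s\leq CK^{2d}A^{\frac{d+m}2}.
\end{equation}
On each $B$ meeting $Q$, write $Ef=u_0+u_1+\dots+u_J$. For $j\geq1$, $u_j$ is a sum of terms $Ef_\tau$ with $\tau$ close to the $j$-th subspace attached to $B$, and $u_0$ collects the other terms.

\emph{The broad part.} There are at most $CK^d$ relevant cubes $\tau$, and $1-2/q_m=2/(d+m)$. By H\"older's inequality, (\ref{broad}) and (\ref{Y}),
$$A^{-1}\int_Y|u_0|^2\leq CA^{-1}|Y|^{\frac2{d+m}}K^{2d+b}L^\eps\leq CK^{b_1}R_*^{\sigma\eps}.$$

\emph{The narrow part.} On $Y$ we have $A^{-1}\leq2w$. By H\"older's inequality and (\ref{narrow}), for $j\geq1$,
$$A^{-1}\int_Y|u_j|^2\leq CK^\eps\sum_n\langle n\rangle^{-2d}\sum_\tau\sum_B\|w\|_{L^p(B)}\|Ef_\tau\|^2_{L^q(B+K^2n)} .$$
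For fixed $n$ and $\tau$, duality on each cube writes the sum over $B$ as $\int|Ef_\tau|^2w_{\tau,n}$, where $w_{\tau,n}\geq0$ and
$$\int_{B+K^2n}w_{\tau,n}^p=\int_Bw^p\quad\text{for every }B .$$
Thus $w_{\tau,n}$ is supported in a translate of $\Pi_{2R}$, and satisfies (\ref{class}), up to a constant factor, for $r\geq K^2/C_0$. Rescale with $\theta=C_0/K$. The new weight is supported in a translate of $\Pi_{R/K}$. By (\ref{inv}) it satisfies (\ref{class}), up to a constant factor, for $r\geq K$. Hence
$$\int|Ef_\tau|^2w_{\tau,n}\leq C\,\mathcal C(R/K)\|f_\tau\|^2 .$$
Summing over $\tau$, $n$, $j$ and $A$ gives (\ref{rec}).
\end{proof}

The loss $R^\eps$ is too large for a scale-invariant theorem. A set with $\|\un_X\|_{2,p}\leq A$ may contain a Knapp tube of length $A$, and then $T_R(\un_X)\geq cA$ for all $R\geq A\geq1$. The next lemma shows that there is no loss at the scale $R=A$.

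\begin{lem}
\label{noloss}
Let $p>\max\{p_d,(d-2)/2\}$, $\eps>0$ and $R\geq1$. If $\|\un_X\|_{2,p}\leq A$, then
$$T_R(\un_X)\leq C_\eps A\,(1+R/A)^\eps .$$
\end{lem}
\begin{proof}
We bound $\NN_h(\un_X)$ for $X\subset\Pi_R$. By (\ref{N1}) we may assume $\Gamma=R/A\geq1$. Since $d-p<(d+2)/2$, we can choose $q>(d+2)/d$ such that $(d-p)/q'=1-c_1$ with $c_1>0$, where $1/q+1/q'=1$. Put $N=d/c_1$.

We first localize (\ref{tao}). Let $Y\subset\Pi_{L}$ with $L\geq1$, and let $g_1,g_2$ have $c$-separated supports in $B(0,\frac14)$. We claim that
\begin{equation}
\label{bil}
\int_Y|Eg_1Eg_2|\leq C\sup_Q|Y\cap Q|^{1/q'}\|g_1\|\|g_2\|,
\end{equation}
where $Q$ ranges over a grid of side $L$. Let $\psi_Q$ be a Schwartz function adapted to $Q$, with $|\psi_Q|\geq1$ on $Q$ and spectrum in a small ball of radius $O(1/L)$. The spectrum of $v_i=\psi_QEg_i$ is foliated by vertical translates of the graph of $h$, by amounts $O(1/L)$. Applying (\ref{tao}) to each pair of leaves gives $\|v_1v_2\|_{L^q}\leq CL^{-1}\|v_1\|\|v_2\|$. By Plancherel's theorem, the sum of $\|v_i\|^2$ over the cubes meeting $\Pi_L$ is at most $CL\|g_i\|^2$. The inequalities of H\"older and Cauchy--Schwarz give (\ref{bil}).

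At the cost of a constant, we may assume that $f$ is supported in a dyadic cube of small fixed side $\ell_0$. If $A\ell_0^2\leq\Gamma^N$, then $R\leq C\Gamma^{N+1}$ and Lemma \ref{loss} concludes. Otherwise choose a dyadic $\ell_*\leq\ell_0$ with $\Gamma^N\leq A\ell_*^2\leq4\Gamma^N$. The Whitney decomposition gives
$$|Ef|^2\leq C\sum_{\text{side}(\tau)=\ell_*}|Ef_\tau|^2+\sum_{\ell_*\leq\ell\leq\ell_0}\ \sum_{\substack{\tau\sim\tau'\\ \text{side}=\ell}}|Ef_\tau Ef_{\tau'}| ,$$
where $\tau\sim\tau'$ means that the dyadic cubes $\tau,\tau'$ are not adjacent but their parents are.

Rescale each term with $\theta=C_0\ell$ and put $A_\theta=A\theta^2$. The weight becomes $\theta^{-2}\un_{\Lambda X}$, where $\Lambda X\subset\Pi_{\Gamma A_\theta}$ and, by (\ref{inv}), $\|\un_{\Lambda X}\|_{2,p}\leq CA_\theta$. For the diagonal terms, Lemma \ref{loss} gives
$$\int_X|Ef_\tau|^2\leq C_\eps A\,\Gamma^{(N+1)\eps}\|f_\tau\|^2 .$$
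For the others, (\ref{bil}) gives
$$\int_X|Ef_\tau Ef_{\tau'}|\leq C\theta^{-2}\big(A_\theta^p(\Gamma A_\theta)^s\big)^{1/q'}\|f_\tau\|\|f_{\tau'}\|\leq CA\,\Gamma^dA_\theta^{-c_1}\|f_\tau\|\|f_{\tau'}\| .$$
Each $\tau$ has boundedly many partners, and the sum of $\Gamma^dA_\theta^{-c_1}$ over dyadic $\ell\geq\ell_*$ is $O(1)$. As $N$ does not depend on $\eps$, the lemma follows.
\end{proof}

We can now prove the theorem.

\medskip
\emph{Cases (A) and (C).} In case (A) we normalize $\|W\|_{2,p}=1$. In case (C) the constants may depend on $\|W\|_{2,p}$. For $\rho\in2^\ZZ$ let
$$X_\rho=\{\tfrac14\rho^{-2}<W\leq\rho^{-2}\},\qquad\text{so that}\quad\|\un_{X_\rho}\|_{2,p}\leq C\rho^2 .$$
We claim that there is $c_2>0$ such that, for every $0<\eta\leq1$, we can split $X_\rho=X_\rho^\sharp\cup X_\rho^\flat$, where $X_\rho^\sharp$ is $(\rho,C/\eta)$-sparse and, for all $\eps>0$,
\begin{equation}
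\label{split}
T_R(\un_{X_\rho})+\eta^{-c_2}T_R(\un_{X_\rho^\flat})\leq C_\eps\,\rho^2(1+R/\rho^2)^\eps .
\end{equation}

In case (A), let $X_\rho^\sharp$ be the part of $X_\rho$ lying in the grid cubes $Q$ of side $\rho$ with $|X_\rho\cap Q|\geq\eta\rho^d$. Counting volumes shows that it is $(\rho,C/\eta)$-sparse. The density of the remainder $X_\rho^\flat$ in a ball of radius $r$ is at most
$$C\min\{\eta,(\rho/r)^{2p}\}\quad(r\geq\rho),\qquad C\min\{1,\eta(\rho/r)^d\}\quad(r\leq\rho).$$
Choose $p_1<p$ to which Lemma \ref{noloss} still applies. Then
$$\|\un_{X_\rho^\flat}\|_{2,p_1}\leq C\rho^2\big(\eta^{\frac1{p_1}-\frac1p}+\eta^{\frac2d}\big).$$
Lemma \ref{noloss}, with exponents $p$ and $p_1$ and with $\eps\leq1/2$, gives (\ref{split}).

In case (C), take $X_\rho^\flat=\emptyset$. Each point of $X_\rho$ lies in a ball of radius between $\rho$ and $2\rho$ on which $W\geq\rho^{-2}/4$. The integral of $W^p$ over this ball is at least $c\rho^s$, so $X_\rho$ is $(\rho,C)$-sparse. To bound $T_R$, we use $TT^*$. For $\frac12\leq t\leq2$, the Fourier transform of the measure on $\{|\xi|=t\}$ is the sum of a bounded function supported in $|x|\leq4R_1$ and of two kernels of each dyadic scale $R'$. Placed between two factors $\un_{X_\rho}$:
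\begin{itemize}
\item the first term has norm at most $C\min\{1,\rho^{2p}\}\leq C\rho^2$;
\item the kernels with $R'\leq\rho^2$ have norm at most $CR'$;
\item the kernels with $R'\geq\rho^2$ have norm at most $C\rho^2(\rho^2/R')^\nu$, by Lemma \ref{disp}.
\end{itemize}
Summing gives $T_R(\un_{X_\rho})\leq C\rho^2$. The claim is proved.

Now let $\rho\leq\rho'$ and $\Gamma=\max\{R/\rho^2,\rho'^2/R\}\geq1$. We show that for some $c_3>0$
\begin{equation}
\label{key}
\|\un_{X_\rho}K_R\un_{X_{\rho'}}\|\leq C\rho\rho'\,\Gamma^{-c_3}.
\end{equation}
Put $\kappa=\min\{\frac12,\frac\nu{2d}\}$ and take $\eps$ much smaller than $\kappa$ and $c_2\kappa$.

If $\rho'^2\geq R\Gamma^\kappa$, we apply Lemma \ref{factor}, with (\ref{split}) for $X_\rho$ and (\ref{triv}) for $X_{\rho'}$. The norm is at most $C\rho\Gamma^{\eps}R^{1/2}\leq C\rho\rho'\Gamma^{\eps-\kappa/2}$.

If $\rho'^2<R\Gamma^\kappa$, then $\Gamma=R/\rho^2$, and in particular $\rho\leq R^{1/2}$. Split both sets with $\eta=\Gamma^{-\kappa}$. By Lemma \ref{factor} and (\ref{split}), each term involving a set $X^\flat$ has norm at most $C\rho\rho'\Gamma^{\eps-c_2\kappa/2}$. Let $\rho''=\min\{\rho',R^{1/2}\}$. Since $(\rho'/\rho'')^d\leq\Gamma^{d\kappa/2}$, the set $X_{\rho'}^\sharp$ is $(\rho'',C\Gamma^{\kappa+d\kappa/2})$-sparse. By Lemma \ref{disp}, the remaining term has norm at most
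$$C\Gamma^{\kappa+d\kappa/4}\rho\rho'\big(\rho/R^{1/2}\big)^\nu\leq C\rho\rho'\,\Gamma^{-\nu/4}.$$
This proves (\ref{key}). The same argument applies with $\rho$ and $\rho'$ exchanged.

Let $\Gamma_\rho=\max\{R/\rho^2,\rho^2/R\}$, so that $\Gamma\geq(\Gamma_\rho\Gamma_{\rho'})^{1/2}$. The sets $X_\rho$ are disjoint. By (\ref{key}), the $(\rho,\rho')$ block of $W^{1/2}\big(\sum_RK_R\big)W^{1/2}$ has norm at most
$$C\sum_R(\Gamma_\rho\Gamma_{\rho'})^{-c_3/2}.$$
The rows and columns of this matrix have bounded sums. Schur's test, (\ref{dyadic}) and (\ref{triv}) give (\ref{main}).

\medskip
\emph{Case (B).} As $W$ has compact support, we may increase $\alpha$ so that $p_1=\alpha p/2>p_d$, and we also have $W\in\LL^{2,p}$. For $|z|\leq1$, the kernel of $R_0(z)$ is $O(|x-y|^{2-d})$ on the support of $W$, and (\ref{FP}) gives (\ref{main}).

Let $|z|\geq1$, and rescale as above with $\lambda$ comparable to $|z|^{1/2}$. Write $W=W_0+W_1$, where $W_1=W\un_{W>\lambda^{1/2}}$. From $W_1^{p_1}\leq\lambda^{(p_1-p)/2}W^p$ we get
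$$\|W_1\|_{2,p_1}\leq C\lambda^{-c_4},\qquad c_4=\frac1\alpha-\frac12>0 .$$
Let $W^\lambda=\lambda^{-2}W(\cdot/\lambda)$. The rescaled $W_0$ is bounded by $\lambda^{-3/2}$. By (\ref{triv}) and Lemma \ref{loss},
$$T_0(W^\lambda)\leq C\lambda^{-3/2}+C\lambda^{-c_4},\qquad T_R(W^\lambda)\leq CR\lambda^{-3/2}+C_\eps R^\eps\lambda^{-c_4}.$$
Since $W^\lambda$ is supported in a ball of radius $C\lambda$, only the scales $R\leq C\lambda$ contribute to (\ref{dyadic}). By Lemma \ref{factor}, the norm in (\ref{main}) is at most $C\lambda^{-1/2}+C_\eps\lambda^{\eps-c_4}$. This completes the proof of Theorem \ref{th1}.

\section{Proof of Theorem \ref{th2}.}
\label{s4}

As in \cite{D1}, we choose the quasi-mode first and read off the potential from the equation. We build one crystal, and then place shrinking copies near the origin.

Fix $0<\delta\leq1/10$ with $4+10\delta\leq d/p$. Let $M>d$, let $N$ be an integer which is large in terms of $M$, and put
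$$E=N^2+N^{-\delta},\qquad L=N^{1+3\delta}.$$
Let $b\in C_0^\infty(B(0,\frac12))$ be even, nonnegative and nonzero. Let $\varphi=\langle\cdot\rangle^{-M}*\psi$, where $\psi\geq0$ is a nonzero Schwartz function with spectrum in the unit ball. Then $\varphi$ is comparable to $\langle x\rangle^{-M}$ and has spectrum in the unit ball. Define
$$F(x)=\varphi(x/L)\sum_{n\in2\pi\ZZ^d}b\big(N(x-n)\big)=(2\pi N)^{-d}\sum_{k\in\ZZ^d}\hat b(k/N)\,e^{ik\cdot x}\varphi(x/L).$$
For $k\in\ZZ^d$ write
$$E-|k+\xi/L|^2=(E-|k|^2)\big(1-e_k(\xi)\big).$$
We have $|E-|k|^2|\geq N^{-\delta}$ for all $k$, and $|E-|k|^2|\geq|k|^2/2$ for $|k|\geq2N$. Hence $e_k$ and all its derivatives are $O(N^{-2\delta})$ on $B(0,2)$, uniformly in $k$. So the spectrum of $F$ avoids the sphere $|\xi|^2=E$, and the real function $u=(E+\Delta)^{-1}F$ is given by
\begin{equation}
\label{u}
u(x)=(2\pi N)^{-d}\sum_k\frac{\hat b(k/N)}{E-|k|^2}\,e^{ik\cdot x}\varphi_k(x/L),\qquad\hat\varphi_k=\frac{\hat\varphi}{1-e_k}.
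\end{equation}
Here $\varphi_k-\varphi$ is the convolution of $\varphi$ with a function whose Schwartz seminorms are $O(N^{-2\delta})$. Therefore $|\varphi_k-\varphi|\leq C_MN^{-2\delta}\varphi$, and $|\nabla\varphi_k|\leq C_M\varphi$.

Since $d\geq5$, the number of $k\in\ZZ^d$ with $|k|^2=l$ is comparable to $l^{d/2-1}$ for every integer $l\geq1$. The terms of (\ref{u}) with $|k|\neq N$ thus contribute at most $CN^{-2}\log N\,\varphi(x/L)$. If $|k|=N$ and $x$ is in the support of $F$, then $\cos(k\cdot x)\geq\cos\frac12$ and $\hat b(k/N)\geq c>0$. It follows that for large $N$
\begin{equation}
\label{lower}
u(x)\geq cN^{\delta-2}\varphi(x/L)\quad\text{on the support of }F,
\end{equation}
with $c$ independent of $M$. The same computation gives $|u|+|\nabla u|\leq C_M\langle x/L\rangle^{-M}$ everywhere.

Let $v=F/u$ on the support of $F$, and $v=0$ elsewhere. By (\ref{lower}), $v$ is smooth and
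$$0\leq v\leq CN^{2-\delta},\qquad(-\Delta+v-E)u=0 .$$
Let $\zeta\in C_0^\infty(B(0,2))$, with $0\leq\zeta\leq1$ and $\zeta=1$ on $B(0,1)$. With $L'=N^{\delta}L$, set $\tilde u=\zeta(x/L')u$ and $\tilde v=\zeta(x/2L')v$. Then $(-\Delta+\tilde v-E)\tilde u$ is a commutator term supported in $|x|\geq L'$, and $\|\tilde u\|\geq c_MN^{-2-d/2}$ by (\ref{lower}). Hence
\begin{equation}
\label{quasi}
\|(-\Delta+\tilde v-E)\tilde u\|\leq C_MN^{C-\delta M}\|\tilde u\|,
\end{equation}
where the exponent $C$ depends only on $d$.

We now shrink the construction by the factor $\ell=N^{-1-5\delta}$. Put
$$\varrho=\ell/N,\qquad\lambda=E^{1/2}/\ell,\qquad V_N=\ell^{-2}\tilde v(\cdot/\ell).$$
Both $\lambda$ and $1/\varrho$ are comparable to $N^{2+5\delta}$. Let $W_N$ be $\varrho^{-2}$ times the indicator function of the union of the balls $B(\ell n,\varrho)$, for $n\in2\pi\ZZ^d$, $|n|\leq5L'$. This weight is thick, it is supported in $B(0,6N^{-\delta})$, and $0\leq V_N\leq CN^{-\delta}W_N$.

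A ball of radius at most $\ell$ meets boundedly many of these small balls. In a ball of radius at least $\ell$, their density is at most $CN^{-d}$. Since $\varrho^{-2}N^{-d/p}\leq1$ by the choice of $\delta$, we obtain for $0<\alpha\leq2$
$$\|W_N\|_{\alpha,p}\leq C\max\{\varrho^{\alpha-2},\ \varrho^{-2}N^{-d/p}\}\leq C\varrho^{\alpha-2}.$$
Define $\alpha<2$ by $(2-\alpha)(2+5\delta)=\delta/2$. Then
\begin{equation}
\label{norms}
\|W_N\|_{2,p}\leq C,\qquad\|V_N\|_{\alpha,p}\leq CN^{-\delta/2}.
\end{equation}

For each $j>d$ take $M=j$. Choose $N=N_j$ so large that $6N_j^{-\delta}\leq2^{-j}/10$ and the constant $C_M$ in (\ref{quasi}) is at most $N_j$. Choose points $x_j$ with $|x_j|=2^{-j}$, and set
$$W=\sum_{j>d}W_{N_j}(\cdot-x_j),\qquad V=\sum_{j\geq j_0}V_{N_j}(\cdot-x_j).$$
The supports of the terms are disjoint and accumulate only at $0$. So $W$ is thick, $V$ is smooth away from $0$, and $V\leq\eps W$ if $j_0$ is large. By (\ref{norms}), $V\in\LL^{\alpha,p}$.

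To see that $W\in\LL^{2,p}$, consider a ball of radius $r$. If it meets only one crystal, use (\ref{norms}). If it meets several and $i$ is the smallest of their indices, then $r\geq c2^{-i}$. The integral of $W^p$ over the ball is then at most $C\sum_{j\geq i}2^{-j(d-2p)}\leq Cr^{d-2p}$.

Finally, let $u_j$ be the $L^2$-normalization of $\tilde u((\cdot-x_j)/\ell)$, and let $\lambda_j$ be the corresponding value of $\lambda$. By (\ref{quasi}), $\|(P-\lambda_j^2)u_j\|\leq N_j^{C-\delta j}$, which is $O(\lambda_j^{-\infty})$. Theorem \ref{th2} is proved.

\end{document}
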